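\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\rm E}}

\begin{document}

\title{Sharp clustering thresholds for Turing instability in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have indicated that raising the clustering coefficient $C$ of a network, at fixed degrees, can trigger Turing instability. This study determines how much clustering forces the instability, whatever the rest of the wiring. The question reduces to bounding the algebraic connectivity $a$. Every sparse network of large average degree $\E[k]$ is shown to satisfy $a\le(1+o(1))\E[k]/(2-\sqrt{1-C})$, and this bound is attained for every $C$. It gives the exact region of the $(\E[k],C)$ plane in which every network is destabilized by a sufficiently fast inhibitor. For a prescribed degree sequence, a second inequality bounds $a$ and counts the unstable modes. For regular networks, the known bound $(1-C)k$ is replaced by a sharp piecewise algebraic one under either of two structural hypotheses. For $C\ge1/2$ it equals $k(1-\sqrt{2C-1})/2$.
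\end{abstract}

\maketitle

\begin{quotation}
An activator and an inhibitor diffusing on a network can break a uniform state only if some mode of the network relaxes slowly enough. Adding links tends to remove such modes, while arranging the links into triangles tends to restore them. The second effect has been observed on samples from particular network models. Here it is proved for all large sparse networks, and the best possible exchange rate between links and triangles is found. The networks that resist instability longest have a few hubs linked to every node. When all degrees are equal, that role passes, within two broad classes, to networks made of randomly overlapping cliques.
\end{quotation}

\section{Introduction}

Diffusion can destabilize a uniform steady state of two reacting species \cite{turing}. On a network with $N$ nodes, the densities of the activator and the inhibitor obey \cite{othmer,nakao}
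\begin{equation}
\dot{\bf u}=f({\bf u},{\bf v})+D{\bf L}{\bf u},\qquad
\dot{\bf v}=g({\bf u},{\bf v})+\sigma D{\bf L}{\bf v}.
\label{rd}
\end{equation}
Here, $L_{ij}=A_{ij}-k_i\delta_{ij}$, ${\bf A}$ is the adjacency matrix, $k_i$ is the degree of node $i$, and $\sigma$ is the ratio of diffusivities. All networks are simple, undirected and connected, with $N\ge2$. Averages over nodes are written $\E[\cdot]$.

The average degree $\E[k]$ is the usual structural control parameter for Eq.~\eqref{rd}. Pranesh, Jaiswal and Gupta \cite{pranesh} identified clustering as a second one. They rewired random and scale free networks with $\E[k]=44$ to $C=0.6$, keeping all degrees fixed, and found numerically that Laplacian eigenvalues move towards zero and become unstable. Similar behaviour was found in geometric networks, whose spectral gap is known to close as $N\to\infty$ \cite{kolk}. The spectra of other clustered ensembles have also been studied \cite{mcgraw,pham}. These works concern particular ensembles. They do not decide whether clustering itself forces the instability, or how much of it is needed.

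The closest rigorous results come from graph theory. Gleich and Seshadhri \cite{gleich} counted the edges leaving node neighbourhoods, and deduced that high global transitivity gives a neighbourhood of low conductance. Basu, Bera and Seshadhri \cite{basu} obtained dense clusters from a degree weighted transitivity. For $k$-regular graphs, Cakiroglu \cite{cakiroglu} bounded the algebraic connectivity $a$ through neighbourhood densities. Chapman, Linial and Peled \cite{clp} proved that if every edge lies in exactly $t$ triangles, the second adjacency eigenvalue is at least $t+2\sqrt{k-t-1}-o(1)$, with equality for suitable unions of equal cliques. At large $k$, these methods give $a\lesssim(1-C)k$ for regular networks, which is known to be sharp when $1/C$ is an integer. As will be seen, this bound is false for general degrees.

The present study obtains the sharp bound for arbitrary networks, together with two refinements for prescribed degrees; see Table~\ref{tab}. Section~\ref{review} reduces Turing instability to a condition on $a$, and Section~\ref{spectrum} sets up the spectral estimates. The problem is stated in Section~\ref{problem}. The results are proved in Section~\ref{results}, and Section~\ref{conclusion} summarizes them and states what remains open.

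\begin{table}[htbp]
\begin{tabular}{lll}
\hline
\textbf{Networks} & \textbf{Bound on $a$} & \textbf{Attained for}\\ \hline
All, with $\E[k]=o(N)$ & $\E[k]/(2-\sqrt{1-C})$ \quad & every $C$\\
Maximum degree $o(N)$ & $\E[k(1-T)]$ & $C=1/2,1/3,\dots$\\
Regular, as in Theorem~\ref{thm3} \quad & $k(1-\Lambda(C))$ & every $C$\\ \hline
\end{tabular}
\caption{Leading order form of the bounds. $T$ is the local clustering, and $\Lambda$ is defined in Eq.~\eqref{Lam}.}
\label{tab}
\end{table}

\section{Review of Turing instability in complex networks}
\label{review}

The following analysis is standard \cite{othmer,nakao}. Let ${\bf J}$ be the Jacobian of $(f,g)$ at a uniform steady state, with
\[
f_u>0,\qquad f_u+g_v<0,\qquad |{\bf J}|=f_ug_v-f_vg_u>0 .
\]
Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $-{\bf L}$. The algebraic connectivity is $a=\lambda_2$. A perturbation along a mode with eigenvalue $\lambda$ evolves under the matrix ${\bf J}-D\lambda\,{\rm diag}(1,\sigma)$. Its trace is negative, so the mode grows exponentially exactly when its determinant
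\begin{equation}
|{\bf J}|-D\lambda g_v+\sigma D\lambda(D\lambda-f_u)
\label{det}
\end{equation}
is negative. Since $g_v<0$, this happens for some $\sigma>0$ if and only if $0<\lambda<f_u/D$, and it then happens for all large $\sigma$.

A network will be called \emph{susceptible} if it is Turing unstable for all large $\sigma$. Thus a network is susceptible if and only if
\begin{equation}
a<w,\qquad w=f_u/D .
\label{crit}
\end{equation}
Otherwise it is linearly stable for every $\sigma$.

The same quantity governs the problem at fixed $\sigma$. If expression \eqref{det} is negative for $x_-<D\lambda<x_+$, the supremum of the mobilities $D$ that give instability is $x_+/a$. Each upper bound on $a$ below is therefore also a lower bound on this critical mobility.

\section{Clustering and the Laplacian spectrum}
\label{spectrum}

If $e_i$ edges join the neighbours of node $i$, its local clustering is $T_i=2e_i/(k_i(k_i-1))$, with $T_i=0$ when $k_i=1$. The clustering coefficient is $C=\E[T]$ \cite{watts}.

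Write $i\sim j$ if the two nodes are adjacent, and $i\approx j$ if they are adjacent or equal. Sums over such pairs run over ordered pairs. Put $d_i=k_i+1$ and ${\bf B}={\bf A}+{\bf I}$, so that $-{\bf L}={\rm diag}(d_i)-{\bf B}$. The number of ordered pairs $(j,l)$ with $j\approx i\approx l$ and $j\not\approx l$ is
\begin{equation}
n_i=k_i(k_i-1)(1-T_i)\le d_i^2(1-T_i).
\label{ni}
\end{equation}
The link with the spectrum is a standard consequence of the variational characterization of $a$ \cite{fiedler}.

\begin{lemma}\label{lem1}
Let $0<\epsilon<1$ and $b=(1-\epsilon)a$. If $\phi\in\mathbb R^N$ has at most $\epsilon N$ nonzero entries, then $-\phi^T{\bf L}\phi\ge b\|\phi\|^2$, that is,
\[
\sum_{i\approx j}\phi_i\phi_j\le\sum_i(d_i-b)\phi_i^2 .
\]
\end{lemma}

\begin{proof}
One has $-\phi^T{\bf L}\phi\ge a\big(\|\phi\|^2-(\sum_i\phi_i)^2/N\big)$. By the Cauchy--Schwarz inequality, $(\sum_i\phi_i)^2\le\epsilon N\|\phi\|^2$.
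\end{proof}

Neighbourhoods are natural supports for $\phi$, as in Refs.~\onlinecite{gleich,cakiroglu}. With unequal degrees, however, a triangle contributes very differently to the clustering of its three nodes. The test vectors must be weighted to match, and this choice is the main step in Theorems~\ref{thm1} and \ref{thm2}.

\section{Problem statement}
\label{problem}

By Eq.~\eqref{crit}, given degrees and clustering force Turing instability exactly when every network with these data has $a<w$. The problem is therefore to find the largest $a$ compatible with the data. If clustering is ignored, Fiedler's bound \cite{fiedler} gives $a\le\E[k]N/(N-1)$, which guarantees instability only for $\E[k]\lesssim w$.

The effect of $C$ is examined for (a) arbitrary networks with given $\E[k]$, (b) networks with a given degree sequence, and (c) regular networks. All upper bounds hold at finite size. Sharpness refers to the leading order, with $N\to\infty$ first and the degree tending to infinity afterwards.

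\section{Results and discussions}
\label{results}

\subsection{Arbitrary networks}

\begin{theorem}\label{thm1}
Every network satisfies
\begin{equation}
(1-3\epsilon)\,a\le\frac{\E[k]+1}{2-\sqrt{1-C}},\qquad
\epsilon=\sqrt{\frac{\E[k]+1}{N}} .
\label{main}
\end{equation}
For each $c\in[0,1]$ there are networks with $\E[k]\to\infty$, $\epsilon\to0$, $C\to c$ and $a/\E[k]\to1/(2-\sqrt{1-c})$.
\end{theorem}

\subsubsection{Proof of the bound}

It may be assumed that $\epsilon<1/3$. Put $b=(1-\epsilon)a$ and $U=\{i:d_i\le\epsilon N\}$. The nodes outside $U$ are called hubs. Since $\sum_id_i=\epsilon^2N^2$, there are at most $\epsilon N$ hubs. For $i,j\in U$ define
\begin{gather*}
y_i=\#\{l\in U:l\approx i\},\qquad
c_{ij}=\#\{l\in U:l\approx i,\ l\approx j\},\\
t_i=\sum_{j\in U,\,j\approx i}c_{ij},\qquad
p_i=y_i/d_i,\qquad \beta_i=b/d_i .
\end{gather*}
Then $0<p_i\le1$ and $c_{ij}\le\min(y_i,y_j)$. As $\epsilon N\ge1$, Lemma~\ref{lem1} applies to a single node and gives $0<\beta_i<1$.

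The central claim is that, for every $\theta>0$,
\begin{equation}
\sum_{i\in U}\frac{t_i}{d_i^2}\le
\sum_{i\in U}\Big[(p_i-\theta)^2+2\theta\Big(\frac1{\beta_i}-1\Big)\Big].
\label{key}
\end{equation}

\emph{Step 1: reduction to a pair of nodes.}
Let $\xi_i=\sqrt{2\theta/(d_iy_i)}$. For each $l\in U$, apply Lemma~\ref{lem1} to the vector that equals $\xi_i$ on $\{i\in U:i\approx l\}$ and vanishes elsewhere. Summing over $l$ gives
\begin{equation}
\sum_{i,j\in U,\ i\approx j}c_{ij}\xi_i\xi_j\le
\sum_{i\in U}y_i\xi_i^2(d_i-b)=2\theta\sum_{i\in U}(1-\beta_i).
\label{test}
\end{equation}
Put $R_i=(p_i-\theta)^2+2\theta(1-\beta_i)^2/\beta_i\ge0$. The summand on the right of Eq.~\eqref{key} is $R_i+2\theta(1-\beta_i)$. It is therefore enough to prove
\begin{equation}
c_{ij}\Big(\frac1{d_i^2}+\frac1{d_j^2}-2\xi_i\xi_j\Big)\le\frac{R_i}{y_i}+\frac{R_j}{y_j}.
\label{pair}
\end{equation}
Indeed, half the sum of Eq.~\eqref{pair} over the pairs $i\approx j$ in $U$, added to Eq.~\eqref{test}, is Eq.~\eqref{key}.

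\emph{Step 2: proof of Eq.~\eqref{pair}.}
Assume $y_j\le y_i$, and put $q=y_i/y_j\ge1$ and $s=\theta b/y_j$. The right side is nonnegative and $c_{ij}\le y_j$, so it suffices to treat $c_{ij}=y_j$. Using $d_i\ge y_i$ and $d_j\ge y_j$,
\begin{align*}
b^2R_i/(y_iy_j)&\ge q(\beta_i-s/q)^2+2s(1-\beta_i)^2,\\
b^2R_j/y_j^2&\ge(\beta_j-s)^2+2s(1-\beta_j)^2,\\
2b^2\xi_i\xi_j&=4s\sqrt{\beta_i\beta_j/q}.
\end{align*}
After multiplication by $b^2/y_j$, the right side of Eq.~\eqref{pair} minus the left side is thus at least
\begin{equation}
(q-1)\beta_i^2+(1+1/q)s^2+2s\Gamma,
\label{diff}
\end{equation}
where
\[
\Gamma=(1-3\beta_i+\beta_i^2)+(1-3\beta_j+\beta_j^2)+2\zeta\sqrt{\beta_j},
\qquad \zeta=\sqrt{\beta_i/q}\le1 .
\]
The arithmetic--geometric mean inequality gives $x^2+2\sqrt x\ge3x$ for $x\ge0$. With $x=\beta_j$,
\[
1-3\beta_j+\beta_j^2+2\zeta\sqrt{\beta_j}\ge1-2(1-\zeta)\sqrt{\beta_j}\ge2\zeta-1 .
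\]
With $x=\beta_i$ it then follows that
\[
\Gamma\ge\frac{\beta_i^2+2\sqrt{\beta_i}}{\sqrt q}-3\beta_i\ge-3\beta_i\frac{\sqrt q-1}{\sqrt q}.
\]
The first two terms of expression \eqref{diff} add up to at least $2s\beta_i\sqrt{(q^2-1)/q}$. Hence the expression is nonnegative provided that $q^2-1\ge9(\sqrt q-1)^2$. Writing $\sqrt q=1+x$, one has $q^2-1\ge4x+6x^2+4x^3\ge14x^2$. This proves Eqs.~\eqref{pair} and \eqref{key}.

\emph{Step 3: counting edges.}
Each of the $d_i-y_i$ edges from $i\in U$ to a hub also counts in the degree of that hub. Therefore
\[
\frac{N(\E[k]+1)}{b}\ge\sum_{i\in U}\frac{2d_i-y_i}{b}
=\sum_{i\in U}\frac{2-p_i}{\beta_i}
\ge\sum_{i\in U}\Big[2-p_i+\Big(\frac1{\beta_i}-1\Big)\Big].
\]
By Eq.~\eqref{key}, the last sum is at least
\[
\sum_{i\in U}\Big[2-\frac\theta2-\frac{y_i^2-t_i}{2\theta d_i^2}\Big].
\]
The number $y_i^2-t_i$ counts some of the pairs counted by $n_i$. Equation~\eqref{ni} and $(1-\epsilon)N\le|U|\le N$ now give
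\[
\frac{\E[k]+1}{b}\ge2-2\epsilon-\frac\theta2-\frac{1-C}{2\theta}.
\]
As $\theta\downarrow\sqrt{1-C}$, the right side tends to $2-\sqrt{1-C}-2\epsilon$, which is at least $(1-2\epsilon)(2-\sqrt{1-C})$. Since $(1-\epsilon)(1-2\epsilon)\ge1-3\epsilon$, Eq.~\eqref{main} follows. \qed

\subsubsection{Networks attaining the bound}

For every $y\ge3$ there are arbitrarily large $y$-regular bipartite graphs $H$ with algebraic connectivity $a(H)\ge y-2\sqrt{y-1}$ \cite{mss}. Take a large integer $K$, and put $y=\max\{3,\lfloor K\sqrt{1-c}\rfloor\}$ and $x=K-y$. Add to $H$ a set of $x$ hubs, each adjacent to all other nodes.

The Laplacian eigenvectors of $H$ with zero sum, extended by zero, remain eigenvectors, with eigenvalues raised by $x$. The other nonzero eigenvalues equal $N$. Hence $a\ge K-2\sqrt K$. As $H$ has no triangles, each of its nodes has $1-T_i=y(y-1)/(K(K-1))$. For $N\to\infty$,
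\[
\E[k]\to2x+y=2K-y,\qquad C\to1-\frac{y(y-1)}{K(K-1)} .
\]
Letting $K\to\infty$ and comparing with Eq.~\eqref{main} completes the proof of Theorem~\ref{thm1}. \qed

\begin{corollary}\label{cor}
Fix $c\in[0,1]$ and $\chi>0$, and let $D\to0$, so that $w\to\infty$. Consider networks with $\E[k]=o(N)$, $\E[k]/w\to\chi$ and $C\to c$. If
\[
\chi<2-\sqrt{1-c},
\]
all such networks are eventually susceptible. If $\chi>2-\sqrt{1-c}$, there are such networks that are linearly stable for every $\sigma$.
\end{corollary}

\begin{proof}
The first statement follows from Eqs.~\eqref{crit} and \eqref{main}. For the second, take $K=\lfloor\chi w/(2-\sqrt{1-c})\rfloor$ in the construction above.
\end{proof}

There are thus three regimes. For $\chi<1$, no clustering is needed. For $1<\chi<2$, the exact threshold is
\begin{equation}
C_*=1-\Big(2-\frac{D\,\E[k]}{f_u}\Big)^2 .
\label{Cstar}
\end{equation}
For $\chi>2$, even $C\to1$ does not force instability.

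\subsection{Networks with a given degree sequence}

The extremal networks above rely on hubs of degree comparable to $N$. When the maximum degree $\Delta$ is much smaller than $N$, clustering produces many slow modes.

\begin{theorem}\label{thm2}
Let $\bar\lambda=\E[(k-1)(1-T)]$. Every network satisfies
\begin{equation}
\Big(1-\frac{\Delta+1}{N}\Big)a\le\bar\lambda\le(1-C)(\E[k]-1)+\sqrt{C(1-C)\,{\rm Var}[k]} .
\label{deg}
\end{equation}
The number $M$ of eigenvalues in $[0,w)$ satisfies
\[
M\ge\frac45\Big(1-\frac{\bar\lambda}{w}\Big)\frac{N}{\Delta+1},
\]
and $M-1$ modes are unstable for all large $\sigma$.
\end{theorem}

\begin{proof}
Put $z_i=1/d_i$, and define the positive weights
\[
\omega_{il}=\begin{cases}z_i^2/z_l,&z_i\le z_l,\\ z_i+z_l-z_l^2/z_i,&z_i\ge z_l.\end{cases}
\]
They satisfy $\omega_{il}+\omega_{li}=z_i+z_l$ and $\omega_{il}\le5z_i/4$. Let $\phi^l_i=\sqrt{\omega_{il}}$ for $i\approx l$, and $\phi^l_i=0$ otherwise. Then $\sum_l\|\phi^l\|^2=\sum_id_iz_i=N$. It will be shown that
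\begin{equation}
Q:=-\sum_l(\phi^l)^T{\bf L}\phi^l\le\sum_i n_i/d_i\le N\bar\lambda .
\label{Q}
\end{equation}

Let $\mathcal T$ be the set of ordered triples $(i,j,l)$ whose entries are pairwise adjacent or equal, and let $\nu_{il}=(z_i-z_l)^2/\max(z_i,z_l)$. Direct substitution gives
\[
d_i\omega_{il}+d_l\omega_{li}=2-\min(d_i,d_l)\,\nu_{il}.
\]
For given $i\approx l$, at most $\min(d_i,d_l)$ nodes $j$ have $(i,j,l)\in\mathcal T$. Hence
\[
Q=\sum_{i\approx l}d_i\omega_{il}-\sum_{\mathcal T}\sqrt{\omega_{il}\omega_{jl}}
\le\sum_id_i-\sum_{\mathcal T}\Big(\frac{\nu_{il}}2+\sqrt{\omega_{il}\omega_{jl}}\Big).
\]
Also $\sum_{\mathcal T}z_i=\sum_i(d_i-n_i/d_i)$, and $\mathcal T$ is invariant under permutations. Equation~\eqref{Q} therefore follows if, for all positive $z_1,z_2,z_3$,
\begin{equation}
\nu_{12}+\nu_{13}+\nu_{23}
+2\big(\sqrt{\omega_{21}\omega_{31}}+\sqrt{\omega_{12}\omega_{32}}+\sqrt{\omega_{13}\omega_{23}}\big)
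\ge2(z_1+z_2+z_3).
\label{three}
\end{equation}
By symmetry and homogeneity, take $(z_1,z_2,z_3)=(s,1,z)$ with $s\ge1\ge z$. Put $\tau=1-1/s$ and $P=1+z-z^2\ge1$, and note that $s\ge1+\tau+\tau^2$. Then
\begin{align*}
\nu_{12}+\nu_{13}+\nu_{23}&=2s-4z+2z^2-\tau(1+z^2),\\
\omega_{21}\omega_{31}&=z^2(1-\tau)^2,\\
\omega_{12}\omega_{32}&=z^2(s+\tau)\ge z^2(1+\tau)^2,\\
\omega_{13}\omega_{23}&=P(P+s-1+z^2\tau)\\
&\ge P^2+P\tau(1+z^2)+P\tau^2\ge\big(P+\tfrac12\tau(1+z^2)\big)^2 .
\end{align*}
The left side of Eq.~\eqref{three} is thus at least $2s+2z^2+2P=2(s+1+z)$, as required.

The first inequality in Eq.~\eqref{deg} is trivial if $\Delta+1=N$. Otherwise it follows from Eq.~\eqref{Q} and Lemma~\ref{lem1} with $\epsilon=(\Delta+1)/N$. The second is the Cauchy--Schwarz bound on the covariance of $k$ and $T$, together with ${\rm Var}[T]\le C(1-C)$.

Finally, let $\psi^1,\dots,\psi^N$ be orthonormal eigenvectors of $-{\bf L}$, and put $\mu_r=\sum_l\langle\phi^l,\psi^r\rangle^2$. Then $\sum_r\mu_r=N$ and $\sum_r\lambda_r\mu_r=Q$. By the Cauchy--Schwarz inequality,
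\[
\mu_r\le(\Delta+1)\sum_{i\approx l}\omega_{il}(\psi^r_i)^2\le\tfrac54(\Delta+1).
\]
Hence $N\bar\lambda\ge w\big(N-\tfrac54(\Delta+1)M\big)$, which is the stated bound.
\end{proof}

For bounded degrees and $\bar\lambda$ bounded away from $w$ from below, a positive fraction of all modes can be destabilized. This is a rigorous counterpart of the group of small eigenvalues reported in Ref.~\onlinecite{pranesh}.

The bound is also effective at the size studied there. In that work,
\[
f=u(1-u)-\frac{u^2v}{80u^2+1},\qquad g=0.6\,v\Big(1-\frac{0.016\,v}{u}\Big),\qquad D=0.01 .
\]
The steady state has $u^*\approx0.309$ and $f_u\approx0.222$, so $w>22$. Take $N=1225$, $\E[k]=44$ and $C=0.6$, and suppose that ${\rm Var}[k]\le44$ (the Poisson value) and $\Delta\le80$. Equation~\eqref{deg} gives
\[
a\le\frac{17.2+\sqrt{10.56}}{1-81/1225}<22 .
\]
Every network with these statistics is therefore susceptible, whichever algorithm produced it.

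\subsection{Regular networks}

For $k$-regular networks, Theorem~\ref{thm2} returns the known leading order bound $(1-C)k$. This can be improved whenever $1/C$ is not an integer. For $0<x\le1$, define
\[
\Phi(x)=mx^2+(1-mx)^2,\qquad m=\lfloor1/x\rfloor .
\]
This is the limiting clustering of a node whose neighbours form $m$ cliques of size $xk$ and one clique with the remainder. The function $\Phi$ is continuous and strictly increasing, with inverse
\begin{equation}
\Lambda(C)=\frac{1}{m+1}\Big(1+\sqrt{\frac{(m+1)C-1}{m}}\Big),
\qquad\frac1{m+1}\le C\le\frac1m .
\label{Lam}
\end{equation}
One has $\Lambda(C)>C$ unless $1/C$ is an integer.

Call two edges equivalent if they are joined by a sequence of edges in which consecutive ones lie in a common triangle. The equivalence classes will be called \emph{triangle communities}, following the notion of clique percolation \cite{derenyi}. An edge in no triangle forms a class of its own. A node may belong to many communities.

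\begin{theorem}\label{thm3}
Consider a $k$-regular network. Let $0<\epsilon<1$ and $b=(1-\epsilon)a$.

(i) If each triangle community spans at most $\epsilon N$ nodes, then
\[
\Phi(1-b/k)\ge(1-1/k)\,C .
\]

(ii) Let $\ell\ge1$ be an integer with $(k+1)^{\ell+1}\le\epsilon N$. If $T_i\ge c\ge1/2$ at all nodes within distance $\ell$ of some node, then
\[
\Phi\big(1-b/(k+1)\big)\ge c-2/\ell .
\]

(iii) For each $c\in(0,1)$ there are regular networks with $k\to\infty$, with $N$ arbitrarily large for each $k$, and with triangle communities of size $o(N)$, such that $C\to c$, $\min_iT_i\to c$ and $a/k\to1-\Lambda(c)$.
\end{theorem}

The largest value of $a/k$ is thus asymptotically $1-\Lambda(C)$ among regular networks with no giant triangle community. It is $(1-\sqrt{2c-1})/2$ among all regular networks whose local clustering is at least $c>1/2$. At clustering $0.6$, the earlier bound $0.4k$ drops to the optimal $0.276k$. For $k>w$, the threshold \eqref{Cstar} is replaced in these classes by $\Phi(1-w/k)$, provided in the second class that this value exceeds $1/2$.

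\subsubsection{Networks without a giant triangle community}

Part (i) rests on the following inequality, in which $x_+=\max(x,0)$. At $r=\rho$ it reduces to the familiar trace bound ${\rm Tr}({\bf A}^3)\le\rho\,{\rm Tr}({\bf A}^2)$.

\begin{lemma}\label{lem2}
Let $H$ be a connected graph with at least one edge, with degrees $\delta_i$, $t(H)$ triangles, and adjacency spectral radius at most $\rho$. For every real $r$,
\[
6\,t(H)\le\sum_i\big[r\delta_i+\rho\,(\min(\delta_i,\rho)-r)_+\big].
\]
\end{lemma}

\begin{proof}
Let $h$ be the positive Perron vector of $H$, so that $\sum_{j\sim i}h_j/h_i\le\rho$ for each $i$. For $x>0$ put
\[
\kappa(x)=x-(x-1)_+^2/x ,
\]
which equals $x$ for $x\le1$ and $2-1/x$ for $x\ge1$. Then $0<\kappa(x)\le x$, the ratio $\kappa(x)/x$ is nonincreasing, and $\kappa(x)+\kappa(1/x)=2$. Let $\kappa_{ij}=\kappa(h_j/h_i)$ and $K_i=\sum_{j\sim i}\kappa_{ij}$. It follows that $0\le K_i\le\rho$ and $\sum_iK_i=\sum_i\delta_i$. Hence
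\[
X:=\sum_iK_i\min(\delta_i,\rho)\le r\sum_i\delta_i+\rho\sum_i(\min(\delta_i,\rho)-r)_+ ,
\]
and it remains to show that $X\ge6\,t(H)$.

Call $i$ high if $\delta_i>\rho$, and low otherwise. For $i\sim j$, let $\pi_{ij}=1$ if both nodes are high, $\pi_{ij}=\kappa_{ji}$ if $i$ is low and $j$ is high, and $\pi_{ij}=0$ otherwise. Comparing edge by edge, the sum of $K_i$ over the high nodes equals $\sum_{i\sim j}\pi_{ij}$. Using $\rho\ge\sum_{l\sim i}h_l/h_i$,
\[
X\ge\sum_i\sum_{j\sim i}\sum_{l\sim i}W_{ijl},\qquad
W_{ijl}=\mathbf 1[i\text{ low}]\,\kappa_{ij}+\pi_{ij}\frac{h_l}{h_i}\ge0 .
\]
It suffices to check that the sum $S$ of $W$ over the six orderings of a triangle is at least $6$. There are four cases, and $h$ may be rescaled in each.

\emph{No high node.} Each edge contributes $\kappa_{ij}+\kappa_{ji}=2$, so $S=6$.

\emph{One high node.} Let $h=1$ there, and $h=x,y$ at the other two nodes. Then
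\[
S=2+\kappa(1/x)+\kappa(1/y)+\kappa(x)\frac yx+\kappa(y)\frac xy
=6+(y-x)\Big(\frac{\kappa(x)}x-\frac{\kappa(y)}y\Big)\ge6 .
\]

\emph{Two high nodes.} Let $h=1/x$ and $h=1/y$ there, and $h=1$ at the low node. Then
\begin{align*}
S&=\kappa(1/x)+\kappa(1/y)+\frac{\kappa(x)}y+\frac{\kappa(y)}x+x+y\\
&=6+\frac{(x-y)^2+(x-1)_+^2(y-1)+(y-1)_+^2(x-1)}{xy}.
\end{align*}
A negative term occurs only if $x$ and $y$ lie on opposite sides of $1$, say $x>1>y$. In that case $(x-y)^2\ge(x-1)^2(1-y)$, so again $S\ge6$.

\emph{Three high nodes.} Each edge contributes $h_l/h_i+h_i/h_l\ge2$, so $S\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
Each triangle community is a connected subgraph. Lemma~\ref{lem1}, applied to its Perron vector, shows that its spectral radius is at most $\rho=k-b$. In particular $\rho\ge1$. Write $k=m\rho+r$ with $m$ an integer and $0\le r<\rho$.

Fix a node. Its degrees $\delta^{(1)},\delta^{(2)},\dots$ in the various communities add up to $k$. Suppose that $j$ of them exceed $r$, and put
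\[
Z=\sum_\alpha(\min(\delta^{(\alpha)},\rho)-r)_+ .
\]
If $j\le m$, then $Z\le m(\rho-r)$. If $j\ge m+1$, then $Z\le k-(m+1)r=m(\rho-r)$ as well. (This rounding step is the one behind Gomory's mixed integer cuts \cite{gomory}.)

Each triangle lies in exactly one community. Summing Lemma~\ref{lem2} over the communities and dividing by $N$ gives
\[
k(k-1)C\le rk+m\rho(\rho-r)=m\rho^2+r^2=k^2\Phi(\rho/k).\qedhere
\]
\end{proof}

\subsubsection{Networks with high local clustering}

Part (ii) allows the triangles to percolate, and needs a different inequality.

\begin{lemma}\label{lem3}
In a $k$-regular network with $d=k+1$, every nonnegative vector $h$ satisfies
\[
\sum_in_ih_i^2\ge2d\,h^T{\bf B}h-2\|{\bf B}h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta_{ij}=\min(h_i,h_j)(h_j-h_i)$, which is antisymmetric, and put
\[
F_{ijl}=h_ih_j+h_ih_l-2h_jh_l-\eta_{ij}-\eta_{il}.
\]
Sum $F$ over all triples with $j\approx i\approx l$. By regularity, the $\eta$ terms contribute $-2d\sum_{i\approx j}\eta_{ij}=0$, so the sum equals $2d\,h^T{\bf B}h-2\|{\bf B}h\|^2$.

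The triples with $j\approx l$ form a set invariant under permutations, and $F$ sums to zero over the six permutations of its indices. These triples therefore contribute nothing. For each $i$ there remain $n_i$ triples. With $x=\min(h_i,h_j)$ and $y=\min(h_i,h_l)$, each satisfies
\[
F_{ijl}=2h_ix-x^2+2h_iy-y^2-2h_jh_l\le2h_i(x+y)-(x+y)^2\le h_i^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
Let $V_s$ be the ball of radius $s$ about the given node $o$, so that $|V_s|\le d^s$. Let $\mu_s$ be the spectral radius of ${\bf B}$ restricted to $V_s$. The constant vector on $V_1$ gives $\mu_1\ge d-n_o/d\ge d/2$. Together with Lemma~\ref{lem1},
\[
d/2\le\mu_1\le\dots\le\mu_{\ell+1}\le d-b .
\]
Some $s\le\ell$ therefore has $\mu_{s+1}^2-\mu_s^2\le d^2/\ell$. Let $h$ be the unit Perron vector of $V_s$, extended by zero. Then $h^T{\bf B}h=\mu_s$. Also $\|{\bf B}h\|\le\mu_{s+1}$, because ${\bf B}h$ is supported in $V_{s+1}$. Equation~\eqref{ni} and Lemma~\ref{lem3} give
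\[
d^2(1-c)\ge2\mu_s(d-\mu_s)-\frac{2d^2}\ell\ge2b(d-b)-\frac{2d^2}\ell .
\]
Since $x=1-b/d$ lies in $[1/2,1]$, where $\Phi(x)=1-2x(1-x)$, the claim follows.
\end{proof}

\subsubsection{Networks attaining the bound}

The construction extends the unions of equal cliques in Ref.~\onlinecite{clp} by allowing one smaller clique at each node. It uses the following theorem of Brito, Dumitriu and Harris \cite{bdh}. For fixed degrees $s_1,s_2\ge3$, a uniformly random simple biregular bipartite graph has second adjacency eigenvalue at most $\sqrt{s_1-1}+\sqrt{s_2-1}+o(1)$, with probability tending to one as its size grows.

\begin{proof}[Proof of Theorem~\ref{thm3}(iii)]
Let $x=\Lambda(c)<1$ and $m=\lfloor1/x\rfloor$. For a large integer $s$, put
\[
s_0=\max\{\lceil\sqrt s\,\rceil,\lfloor s(1/x-m)\rfloor\}\le s,\qquad s_1=\dots=s_m=s .
\]
Let $N\to\infty$ through multiples of $ss_0$. Choose $m+1$ independent uniform partitions of the nodes, the $j$th into blocks of size $s_j$, and make each block a clique.

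\emph{Simplicity.} Let $\mathcal E$ be the event that no two blocks share two nodes. Given any $\delta$-regular graph with $\delta$ fixed, count its edges that fall inside blocks of the $j$th partition. The $r$th factorial moment of this count tends to $(\delta(s_j-1)/2)^r$, uniformly in the graph, since tuples of edges that are not disjoint contribute $O(1/N)$. The count is thus asymptotically Poisson. Exposing the partitions one at a time shows that the probability of $\mathcal E$ has a positive limit. On $\mathcal E$ the network is regular, of degree $k=\sum_j(s_j-1)$.

\emph{Spectrum.} Let ${\bf P}_j$ be the orthogonal projection onto the vectors that are constant on the blocks of partition $j$. On $\mathcal E$,
\[
{\bf A}=\sum_js_j{\bf P}_j-(m+1){\bf I}.
\]
For $i\ne j$, the intersections of the blocks of partitions $i$ and $j$ form a bipartite configuration model with degrees $s_i,s_j$, which is uniform when conditioned to be simple. On vectors of zero sum, $\|{\bf P}_i{\bf P}_j\|$ is its second eigenvalue divided by $\sqrt{s_is_j}$. By the quoted theorem, all these norms are at most $2/\sqrt{s_0}$ on $\mathcal E$, outside an event of probability $o(1)$. On the same vectors, $\sum_j{\bf P}_j$ has the norm of the block matrix $({\bf P}_i{\bf P}_j)_{i,j}$, which is at most $1+2m/\sqrt{s_0}$. Therefore
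\[
a\ge k-s\,(1+2m/\sqrt{s_0}).
\]

\emph{Triangles.} A triangle not contained in a block takes its three sides from three different partitions. The expected number of such triangles is $O(N^3\cdot N^{-3})=O(1)$, so with probability $1-o(1)$ there are at most $\log N$ of them. On $\mathcal E$, each triangle community then spans $O(\log N)$ nodes, and
\[
T_i\ge\frac{\sum_j(s_j-1)(s_j-2)}{k(k-1)},
\]
with equality at all but $O(\log N)$ nodes.

All these properties hold together with positive probability for large $N$. Now let $s\to\infty$. Then $s/k\to x$, so the networks are connected and $\liminf a/k\ge1-x$. The last fraction tends to $\Phi(x)=c$. Part (i) gives the matching upper bound on $a/k$.
\end{proof}

\section{Conclusion}
\label{conclusion}

Clustering has been shown to force Turing instability independently of any network model. Among all sparse networks of large average degree, the exact boundary is
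\[
D\,\E[k]=f_u\,\big(2-\sqrt{1-C}\big).
\]
Clustering can therefore double the range of average degrees over which instability is guaranteed, and it can do no more. For a prescribed degree sequence, Theorem~\ref{thm2} gives a finite size criterion and a count of unstable modes. For regular networks, the sharp bound on the algebraic connectivity is $k(1-\Lambda(C))$ under either hypothesis of Theorem~\ref{thm3}.

Two limitations remain. First, the results concern linear instability when $\sigma$ or $D$ may be varied. If both are fixed, the small eigenvalues may lie below the unstable band. Second, Theorem~\ref{thm3} does not cover regular networks that have a giant triangle community and for which only the average clustering is known. It is natural to conjecture that $k(1-\Lambda(C))$ is the sharp bound there too, but only $(1-C)k$ has been proved in that generality.

\section*{Data Availability}
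The study is analytical and involves no data or simulations.

\begin{thebibliography}{99}
\bibitem{turing} A. M. Turing, ``The chemical basis of morphogenesis,'' Phil. Trans. R. Soc. B \textbf{237}, 37 (1952).
\bibitem{othmer} H. G. Othmer and L. E. Scriven, ``Instability and dynamic pattern in cellular networks,'' J. Theor. Biol. \textbf{32}, 507 (1971).
\bibitem{nakao} H. Nakao and A. S. Mikhailov, ``Turing patterns in network-organized activator--inhibitor systems,'' Nat. Phys. \textbf{6}, 544 (2010).
\bibitem{pranesh} S. Pranesh, D. Jaiswal and S. Gupta, ``Effect of clustering on Turing instability in complex networks,'' arXiv:2406.17440 (2024).
\bibitem{kolk} J. van der Kolk \emph{et al.}, ``Emergence of geometric Turing patterns in complex networks,'' Phys. Rev. X \textbf{13}, 021038 (2023).
\bibitem{mcgraw} P. N. McGraw and M. Menzinger, ``Laplacian spectra as a diagnostic tool for network structure and dynamics,'' Phys. Rev. E \textbf{77}, 031102 (2008).
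\bibitem{pham} T. M. Pham, T. Peron and F. L. Metz, ``Effects of clustering heterogeneity on the spectral density of sparse networks,'' arXiv:2404.08152 (2024).
\bibitem{gleich} D. F. Gleich and C. Seshadhri, ``Neighborhoods are good communities,'' arXiv:1112.0031 (2011).
\bibitem{basu} S. Basu, S. K. Bera and C. Seshadhri, ``Spectral triadic decompositions of real-world networks,'' arXiv:2211.06352 (2022).
\bibitem{cakiroglu} S. A. Cakiroglu, ``An upper bound on the algebraic connectivity of regular graphs,'' arXiv:1503.01758 (2015).
\bibitem{clp} M. Chapman, N. Linial and Y. Peled, ``Expander graphs -- both local and global,'' Proc. FOCS (2019); arXiv:1812.11558.
\bibitem{watts} D. J. Watts and S. H. Strogatz, ``Collective dynamics of `small-world' networks,'' Nature \textbf{393}, 440 (1998).
\bibitem{fiedler} M. Fiedler, ``Algebraic connectivity of graphs,'' Czech. Math. J. \textbf{23}, 298 (1973).
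\bibitem{mss} A. W. Marcus, D. A. Spielman and N. Srivastava, ``Interlacing families I: Bipartite Ramanujan graphs of all degrees,'' Ann. Math. \textbf{182}, 307 (2015).
\bibitem{derenyi} I. Der\'enyi, G. Palla and T. Vicsek, ``Clique percolation in random networks,'' Phys. Rev. Lett. \textbf{94}, 160202 (2005).
\bibitem{gomory} R. E. Gomory, ``An algorithm for the mixed integer problem,'' RAND report RM-2597 (1960).
\bibitem{bdh} G. Brito, I. Dumitriu and K. D. Harris, ``Spectral gap in random bipartite biregular graphs and applications,'' Combin. Probab. Comput. \textbf{31}, 229 (2022); arXiv:1804.07808.
\end{thebibliography}

\end{document}
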